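\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\CL{{\mathcal{L}}}
\def\BZ{{\mathbf{Z}}}
\def\Gh{{\mathfrak{h}}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Noncrossing partition lattices with a commuting pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Given a Coxeter system $(W,S)$ of finite rank and a Coxeter element $c$, the
elements below $c$ in the absolute order form the poset $[1,c]$ of noncrossing
partitions. The dual Artin monoid is quasi-Garside when this poset is a
lattice, and it is an open problem to decide when this happens
(cf \cite{Pa} and \cite[Question 2.1]{Go1}). The lattice property has been
established for
\begin{enumerate}
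\item[(i)] finite groups \cite{Be1,BraWa}
\item[(ii)] universal Coxeter groups \cite{Be2}
\item[(iii)] types $\tilde{C}_n$ and $\tilde{G}_2$, and type $\tilde{A}_n$
for suitable $c$ \cite{Di1,Di2,Mc}
\item[(iv)] groups of rank three \cite{DPS1,Go1}.
\end{enumerate}
It fails in the remaining affine cases \cite{Di1,Mc} and for an infinite
family of groups of rank four \cite{Go2}. The question for right-angled
groups is raised again in \cite{BDMMPS}.

\smallskip
Two commuting pairs of generators are enough for the property to fail, as it
does in type $\tilde{A}_3$. We consider here the case of a single pair. We
prove (Theorem \ref{main}) that {\em $[1,c]$ is a lattice, in every rank and
for every $c$,} under the following assumption:
\begin{enumerate}
\item[($*$)] exactly one label $m_{st}$ is equal to $2$, and every other label
is at least $100$ or is infinite.
\end{enumerate}
This includes the right-angled groups
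$(\BZ/2)^2*\BZ/2*\cdots*\BZ/2$, as well as groups of any rank with all labels
finite. It is only a partial answer to the general problem: our method says
nothing about the labels $3,\ldots,99$.

\smallskip
In \S\ref{secarcs}, we recall Bessis' lattice $\CL$ of arcs in a disc and we
describe the action of half twists on the corresponding words.

The right-angled case is treated in \S\ref{secright}. There, $[1,c]$ is the
quotient of $\CL$ by one Dehn twist. Estimates on twisting numbers are too
coarse for so small a twist. The main point is Proposition \ref{twist}, which
replaces them by a planarity argument, carried out after forgetting one of the
marked points.

In \S\ref{seclarge}, we bring in the other finite labels by small
cancellation. The group generated by powers of half twists that appears there
was studied by Kluitmann (cf \cite{BDMMPS}) and by O'Brien \cite{OB}, who
describes its action by insertion of relators. Closing up a polygon by undoing
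large twists is an idea used by Dahmani, Hagen and Sisto \cite{DaHaSi} for
curve graphs.

\section{Arcs}
\label{secarcs}
\subsection{Noncrossing partitions}
\subsubsection{}
Let $(W,S)$ be a Coxeter system with $S=\{s_1,\ldots,s_n\}$ and let
$c=s_1\cdots s_n$. A {\em reduced factorization} of $w\in W$ is a sequence of
reflections with product $w$, of minimal length $\ell(w)$. We write $v\le w$
if $\ell(v)+\ell(v^{-1}w)=\ell(w)$. We have $\ell(c)=n$, and $w\le c$ implies
$w^{-1}c\le c$. A {\em Hurwitz move} replaces two consecutive terms $t,t'$ of a
factorization by $tt't,t$, or conversely.

We will use two known results. The first one is \cite[Theorem 1.4]{IgSch}.
The second one follows from it and from \cite[Corollary 5.8]{HuKr}, which
shows that $w$ is a Coxeter element of the group generated by the reflections
below it.

\begin{thm}
\label{hurwitz}
\begin{itemize}
\item[(i)] Any two reduced factorizations of $c$ are related by Hurwitz moves.
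\item[(ii)] If all labels are $2$ or $\infty$, the same holds for every
$w\le c$.
\end{itemize}
\end{thm}

\subsubsection{}
Let $D=[0,n+1]\times[-1,1]$, with marked points $p_i=(i,0)$ for
$1\le i\le n$. An {\em arc} is a properly embedded path from the left side of
$D$ to the right side that avoids the marked points and the corners. Let $\CL$
be the set of isotopy classes of arcs. We put $x\le y$ if $x$ and $y$ have
disjoint representatives with $x$ below $y$.

Collapsing the left, bottom and right sides to a point identifies $\CL$ with
the poset of noncrossing loops of \cite{Be2}. Bessis proves that
{\em $\CL$ is a lattice}.

\smallskip
Let $U$ be the free product of $n$ groups $\langle s_i\rangle$ of order $2$.
The $i$-th {\em cut} is the vertical segment from $p_i$ to the top side. The
sequence of cuts crossed by an arc $x$ gives an element of $U$, whose reduced
expression we call the {\em word} of $x$. We denote by $\pi:U\to W$ the
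quotient map and by $\pi(x)$ the image of the word of $x$.

The braid group $B_n$ is the mapping class group of the marked disc. It acts
compatibly on $\CL$ and on $U$, and the action on $U$ is faithful \cite{BiHi}.
The sequences $(\beta(s_1),\ldots,\beta(s_n))$, for $\beta\in B_n$, form the
Hurwitz orbit of $(s_1,\ldots,s_n)$. Multiplying $\beta$ on the right by a
standard generator performs a Hurwitz move.

Let $x_0<\cdots<x_n$ be the standard arcs, where $x_k$ has word
$s_1\cdots s_k$. Any pair $x\le y$ has the form $\beta x_k\le\beta x_l$. So,
Theorem \ref{hurwitz}(i) gives

\begin{lemma}
\label{lift}
The map $\pi$ is an order-preserving map $\CL\to[1,c]$. Every relation
$v\le w$ in $[1,c]$ is the image of a relation $x\le y$ in $\CL$.
\end{lemma}

\subsection{Half twists}
\subsubsection{}
Fix a pair $e=\{s_i,s_j\}$ with $i<j$. Define the {\em $e$-type} of a letter
$s_k\notin e$ by $\eps(s_k)=-1$ if $i<k<j$ and $\eps(s_k)=1$ otherwise.

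A reduced word of $U$ can be written uniquely as
$$z_0\,l_1\,z_1\cdots l_q\,z_q,$$
where the $l_r$ are letters outside $e$ and the $z_r$ are alternating words in
$e$, possibly empty. The $z_r$ are the {\em $e$-syllables}. The
{\em neighbours} of $z_r$ are $l_r$ and $l_{r+1}$, where $l_0$ and $l_{q+1}$
are formal symbols of type $1$.

We say that $z_r$ is an {\em $e$-crossing} if
$$(-1)^{|z_r|}\eps(l_r)\eps(l_{r+1})=-1.$$
For example, a syllable of odd length with equal neighbours is a crossing, and
so is an empty syllable with neighbours of different types. The {\em twist} of
$z_r$ is $\eps(l_r)|z_r|$ if $z_r$ starts with $s_i$, and $-\eps(l_r)|z_r|$
otherwise. We apply this terminology to arcs through their words.

\subsubsection{}
Let $\sigma_e\in B_n$ be the half twist along a path from $p_i$ to $p_j$ in
the lower half of $D$. Put $g=s_is_j$. Then $\sigma_e$ acts on $U$ by
$$s_i\mapsto gs_i,\qquad s_j\mapsto gs_j,\qquad
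s_k\mapsto gs_kg^{-1}\ \text{ for }i<k<j,$$
and it fixes the other generators.

\begin{lemma}
\label{syllables}
\begin{itemize}
\item[(i)] The automorphism $\sigma_e$ adds $2$ to the twist of each
$e$-crossing and leaves the rest of a word unchanged. If the label $m_e$ of
$e$ is finite, then $\pi\circ\sigma_e^{m_e}=\pi$.
\item[(ii)] An $e$-syllable of an arc that is not a crossing has length at
most $2$.
\item[(iii)] Let $x\le y$ in $\CL$. The twists of any two $e$-crossings, taken
from $x$ or from $y$, differ by at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\sigma_e(z_r)=z_r$ if $|z_r|$ is even and $\sigma_e(z_r)=gz_r$ if
$|z_r|$ is odd. A left neighbour of type $-1$ contributes a factor $g^{-1}$ on
the left, and a right neighbour of type $-1$ a factor $g$ on the right.
Altogether, $z_r$ becomes $g^{\eps(l_r)}z_r$ if it is a crossing and is
unchanged otherwise. The new word is reduced, since the neighbours of an empty
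crossing are different. This gives (i).

\smallskip
Consider the branched cover of $D$ with group $U$. It is tiled by copies of
the disc obtained by slitting $D$ along the cuts. The tiles are indexed by $U$
and glued along the Cayley tree, so a finite subtree of tiles is a disc. The
tiles indexed by $\langle e\rangle$ form an infinite strip. We number them
consecutively by $t\in\BZ$, with $t=0$ for $1$ and $t=1$ for $s_i$.

Each tile of the strip has an exit for every letter $l\notin e$, and one more,
of type $1$, made of the left, bottom and right sides of $D$. Consecutive
tiles differ by a half turn. Hence, the exit $l$ of tile $t$ lies on the side
$(-1)^t\eps(l)$ of the strip.

Let $z_r$ be a syllable of an arc, with twist $\lambda$. For every $t$ with
$(-1)^t=\eps(l_r)$, the arc has a lift that starts at or behind the exit $l_r$
of tile $t$ and ends at or behind the exit $l_{r+1}$ of tile $t+\lambda$. The
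first exit is on side $1$. The second one is on side $-1$ if and only if $z_r$
is a crossing.

Distinct lifts of one arc, or of two disjoint arcs, are disjoint, so their
endpoints are not linked. If $z_r$ is not a crossing and $|\lambda|\ge 3$,
the lifts given by $t$ and $t+2$ are linked. This shows (ii). Given two
crossings with twists $\lambda$ and $\lambda'\ge\lambda+3$, we can choose the
lifts with $t-t'\in\{1,2\}$. Then $t'<t$ and $t'+\lambda'>t+\lambda$, so these
lifts are linked. This shows (iii).
\end{proof}

\section{The right-angled case}
\label{secright}
From now on, we fix two distinct elements $a,b\in S$. Let $W_0$ be the
quotient of $U$ by the relation $ab=ba$ and let $\bar{x}$ be the image in
$W_0$ of an arc or of a word $x$. We put $T=\sigma_{\{a,b\}}^2$. We have
$\overline{Tx}=\bar{x}$.

\subsection{Fibers}
\subsubsection{}
\label{tame}
The group $W_0$ is the free product of $V=\{1,a,b,ab\}$ and of the groups
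$\langle s\rangle$ for $s\neq a,b$. The {\em normal form} of an element of
$W_0$ is its reduced expression in this free product; here, $ab$ counts as one
letter. We denote by $|\bar{x}|$ the length of the normal form of $\bar{x}$.

We say that an arc $x$ is {\em tame} if its $\{a,b\}$-syllables have length at
most $3$. In that case, the normal form of $\bar{x}$ is obtained by replacing
each non-empty $\{a,b\}$-syllable by its image in $V$. By Lemma
\ref{syllables}, every arc has a tame translate $T^jx$. Also, an arc is tame
if it has an $\{a,b\}$-crossing of length at most $1$, or is comparable to an
arc that has one.

\subsubsection{}
\begin{lemma}
\label{fibers}
Let $x,y\in\CL$. If $x$ and $y$ have the same word, then $x=y$. If
$\bar{x}=\bar{y}$, then $y\in\langle T\rangle x$.
\end{lemma}

\begin{proof}
In both cases, we can write $x=\beta x_k$ and $y=\beta'x_k$ with the same $k$.
The subgroup $B_k\times B_{n-k}$ fixes $x_k$. We apply Theorem
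\ref{hurwitz}(ii) to the first $k$ terms and to the last $n-k$ terms of the
two factorizations of $c$. After changing $\beta$, we can assume that
$\beta(s_i)$ and $\beta'(s_i)$ are equal in $U$ (resp.\ in $W_0$) for all $i$.
The first assertion follows from the faithfulness of the action on $U$.

It remains to show that a braid $\gamma$ with $\overline{\gamma(g)}=\bar{g}$
for all $g\in U$ is a power of $T$. Conjugating in $B_n$, we can assume that
$a=s_1$ and $b=s_2$. A tame translate of $\gamma x_1$ has word $a$ or $bab$.
So, after multiplying $\gamma$ on the left by a power of $T$, we have
$\gamma(s_1)=a$. Then all the arcs $\gamma x_k$ are tame.

For $k\ge 2$, the word of $\gamma x_k$ is thus $ab\,s_3\cdots s_k$ or
$ba\,s_3\cdots s_k$. If the choices for $k$ and $k+1$ were different, we would
have
$$\gamma(s_{k+1})=s_k\cdots s_3\,(ab)^{\pm2}\,s_3\cdots s_ks_{k+1},$$
which is not an involution. Since $\gamma x_n=x_n$, the choice is always $ab$.
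So, $\gamma$ acts trivially on $U$ and $\gamma=1$.
\end{proof}

In particular, $\sigma_e$ fixes every arc that has no $e$-crossing.

\subsection{Upper bounds and the twist $T$}
\subsubsection{}
We start with a remark on upper envelopes. Arcs are oriented from the left
side to the right side.

\begin{lemma}
\label{envelope}
Let $\alpha$ and $\alpha'$ be two transverse arcs and let $\Omega$ be the
component of $D\setminus(\alpha\cup\alpha')$ containing the top side. Let $q$
and $q'$ be distinct points of $\alpha\cap\alpha'$ accessible from $\Omega$.
Then, they occur in the same order on $\alpha$ and on $\alpha'$.
\end{lemma}

\begin{proof}
Join $q$ and $q'$ to the top side by disjoint paths in $\Omega$ (if the second
path meets the first one, let it run alongside from there on). These paths lie
in the disc above $\alpha$. So, the order of $q$ and $q'$ on $\alpha$ is the
order of the upper ends of the paths. The same holds for $\alpha'$.
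\end{proof}

\subsubsection{}
Let $p$ be the marked point corresponding to $a$. Let $D'$ be obtained from
$D$ by removing the top side, the bottom side and the marked points other than
$p$. We choose a complete hyperbolic metric on $D'$ with geodesic boundary,
with cusps at the punctures and with ends of infinite area at the top and at
the bottom. We refer to \cite[\S1.2 and \S4.2]{FaMa} for the standard facts on
geodesics and on point pushing used below; the former apply after doubling
$D'$.

An arc $x$ is isotopic in $D'$ to a unique geodesic $x^\circ$ orthogonal to
the boundary. Let $X$ be the universal cover of $D'$, a convex subset of the
hyperbolic plane. Each lift of $x^\circ$ cuts $X$ into two open parts, which
we call {\em half-planes}. Together, the lifts cut $X$ into convex
{\em regions}, whose adjacency graph is a tree.

Fix a lift $\tilde{p}$ of $p$. An ambient isotopy of $D'$ from $x$ to
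$x^\circ$ lifts to $X$ and carries $\tilde{p}$ into a region $C(x)$. This
region depends only on $x\in\CL$. Indeed, the lifts of $x$ are indexed by the
boundary lines of $X$ where they start, and $C(x)$ records the side of each
lift on which $\tilde{p}$ lies.

The twist $T$ is obtained by pushing $p$ along a loop $\kappa$ around the
puncture corresponding to $b$. Hence,
$$(Tx)^\circ=x^\circ\quad\text{and}\quad C(Tx)=\tau C(x),$$
where $\tau$ is the parabolic deck transformation given by $\kappa$, suitably
oriented. Let $\xi$ be its fixed point. Let $C_\xi(x)$ be the region that
contains the small horoballs at $\xi$.

Assume $C(x)=C_\xi(x)$. Then $\tau C(x)=C(x)$, so $\kappa$ is homotopic to a
loop disjoint from $x$, and $Tx=x$.

\smallskip
Assume now $Tx\neq x$. There is a unique lift $\tilde{x}$ of $x^\circ$ in the
boundary of $C(x)$ that separates $C(x)$ from $C_\xi(x)$. We denote by
$\Gh(x)$ the half-plane bounded by $\tilde{x}$ and containing $C(x)$. We have
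$\Gh(Tx)=\tau\Gh(x)$. Two sets are {\em nested} if one contains the other.

\begin{lemma}
\label{halfplanes}
Let $x\le y$ be elements of $\CL$ that are not fixed by $T$.
\begin{itemize}
\item[(i)] The half-planes $\tau^j\Gh(x)$, for $j\in\BZ$, have pairwise
disjoint closures.
\item[(ii)] If $x^\circ\neq y^\circ$, then $x^\circ$ is disjoint from
$y^\circ$ and below it, and $C(x)\cap C(y)\neq\emptyset$.
\item[(iii)] The half-planes $\Gh(x)$ and $\Gh(y)$ are nested.
\end{itemize}
\end{lemma}

\begin{proof}
The regions $\tau^jC(x)$ are all at the same distance from $C_\xi(x)$ in the
tree of regions, and the lifts $\tau^j\tilde{x}$ are distinct. This gives (i).

If $x^\circ\neq y^\circ$, then a single ambient isotopy takes disjoint
representatives of $x$ and $y$ to $x^\circ$ and $y^\circ$. This gives (ii).
In that case, $\Gh(x)$ and $\Gh(y)$ meet, they are bounded by disjoint
geodesics and they both miss a horoball. So, they are nested.

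Assume $x^\circ=y^\circ$ and $x\neq y$. Then $p$ is the only marked point
between $x$ and $y$. So, $C(x)$ and $C(y)$ are adjacent in the tree of
regions, and (iii) holds again.
\end{proof}

\subsubsection{}
\begin{prop}
\label{twist}
Let $u,v,w,w'\in\CL$ and let $j\neq 0$. Assume $u,v\le w$ and $u,T^jv\le w'$.
Then, $T$ fixes one of $u$, $v$, $w$, $w'$.
\end{prop}

\begin{proof}
Assume it fixes none of them. Consecutive terms of the sequence
\begin{equation}
\label{cycle}
\ldots,\ \Gh(v),\ \Gh(w),\ \Gh(u),\ \Gh(w'),\ \tau^j\Gh(v),\ \tau^j\Gh(w),\
\ldots
\end{equation}
are nested, and $\tau^j$ shifts this sequence by four steps.

\smallskip
Let us show that two terms $A$ and $B$ at distance two are never nested.
Assume $A\subset B$. Let $Z$ be the term next to $A$ on the side away from
$B$. It is nested with $A$ and with $\tau^kB$, where $k=\pm j$. If $Z$
contains both, then $A\subset Z\cap\tau^{-k}Z$. Otherwise, $A$ meets
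$\tau^kB$, hence $B$ meets $\tau^kB$. Both conclusions contradict Lemma
\ref{halfplanes}(i).

So, the inclusions in (\ref{cycle}) alternate. Reflecting $D$ in its
horizontal axis reverses the order and exchanges the roles of the pairs
$(u,v)$ and $(w,w')$. Therefore, we can assume that
$$\Gh(w)\subset\Gh(u)\cap\Gh(v)\quad\text{and}\quad
\Gh(w')\subset\Gh(u)\cap\tau^j\Gh(v).$$
The half-planes $\Gh(u)$ and $\Gh(v)$ meet, are not nested and both miss a
horoball. So, $\tilde{u}$ crosses $\tilde{v}$ at a point $\tilde{q}$.
Similarly, $\tilde{u}$ crosses $\tau^j\tilde{v}$ at a point
$\tilde{q}'\neq\tilde{q}$. Their images $q$ and $q'$ are distinct points of
$u^\circ\cap v^\circ$. As $u^\circ$ and $v^\circ$ cross, Lemma
\ref{halfplanes}(ii) shows that they are different from $w^\circ$ and from
${w'}^\circ$.

\smallskip
The region $C(u)$ meets $C(w)\subset\Gh(w)$. It also contains points close to
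$\tilde{u}$, which are outside $\Gh(w)$. So, it meets $\tilde{w}$. Since
$\tilde{w}$ misses the lifts of $u^\circ$, we have $\tilde{w}\subset C(u)$.
Similarly, $\tilde{w}\subset C(v)$. By convexity, a geodesic segment from
$\tilde{w}$ to $\tilde{q}$ lies in $C(u)\cap C(v)$, except for its end
$\tilde{q}$.

Now, $w^\circ$ lies above $u^\circ$ and $v^\circ$. We deduce two facts.
First, $q$ is accessible from the component of
$D\setminus(u^\circ\cup v^\circ)$ containing the top side. Using $w'$, the
same holds for $q'$. Secondly, $C(u)$ and $C(v)$ lie over the parts of $D'$
above $u^\circ$ and $v^\circ$. So, $\Gh(u)$ and $\Gh(v)$ are on the left of
the oriented geodesics $\tilde{u}$ and $\tilde{v}$.

\smallskip
When one oriented geodesic enters the left half-plane of another, the second
one leaves the left half-plane of the first. Assume $\tilde{u}$ enters
$\Gh(v)$ at $\tilde{q}$. Since $\Gh(v)$ and $\tau^j\Gh(v)$ are disjoint,
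$\tilde{u}$ leaves $\tau^j\Gh(v)$ at $\tilde{q}'$, and $q'$ comes before $q$
on $u^\circ$. On the other hand, $\tilde{v}$ leaves $\Gh(u)$ at $\tilde{q}$
and enters $\tau^{-j}\Gh(u)$ at $\tau^{-j}\tilde{q}'$. These two half-planes
are disjoint, so $q$ comes before $q'$ on $v^\circ$. If instead $\tilde{u}$
leaves $\Gh(v)$ at $\tilde{q}$, both orders are reversed. In either case, we
have a contradiction with Lemma \ref{envelope}.
\end{proof}

\begin{cor}
\label{between}
Let $u,v\le w$ and $u',v'\le w'$ in $\CL$, with $\bar{u}=\bar{u}'$ and
$\bar{v}=\bar{v}'$. There is $z\in\CL$ that lies above
$\langle T\rangle$-translates of $u$ and of $v$, and below
$\langle T\rangle$-translates of $w$ and of $w'$.
\end{cor}

\begin{proof}
By Lemma \ref{fibers}, after translating $(u',v',w')$ we have $u'=u$ and
$v'=T^jv$. If $j=0$, or if $T$ fixes $v$ or $w'$, then $u\vee v\le w,w'$. If
$T$ fixes $u$, then $u\vee v\le w,T^{-j}w'$. If $T$ fixes $w$, then
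$u\vee T^jv\le w,w'$. There is no other case, by Proposition \ref{twist}.
\end{proof}

\section{Large labels}
\label{seclarge}
We assume now that $(W,S)$ satisfies ($*$), with commuting pair $\{a,b\}$. An
{\em edge} is a pair $e\neq\{a,b\}$ of elements of $S$ whose label $m_e$ is
finite. Let $H$ be the subgroup of $B_n$ generated by $T$ and by the
$\sigma_e^{m_e}$, where $e$ runs over the edges. By Lemma \ref{syllables}(i),
the map $\pi$ is constant on $H$-orbits. When there is no edge, one can go
directly to \S\ref{conclusion}.

\subsection{Runs}
\subsubsection{}
Let $e$ be an edge. We say that $e$ is
\begin{itemize}
\item {\em adjacent} if it contains $a$ or $b$
\item {\em distant} if it contains neither, and $a$ and $b$ have the same
$e$-type
\item {\em transverse} otherwise.
\end{itemize}
When discussing an adjacent edge, we write it $\{a,k\}$, the other case being
symmetric.

An {\em $e$-run} of an arc $x$ is a subword of the normal form of $\bar{x}$
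that is alternating in $e$, starts and ends with letters outside $V$, and is
maximal for these properties. (Subwords are always made of consecutive
letters.) We denote by $r_e(x)$ the largest length of an $e$-run, or $0$ if
there is none.

We say that $x$ is {\em $e$-adapted} if it has an $e$-crossing and all its
$e$-crossings have length at least $4$. By Lemma \ref{syllables}, this holds
as soon as $x$ has an $e$-syllable of length at least $6$. The twists of the
$e$-crossings then have a common sign $\eta$, the {\em $e$-sign} of $x$. The
{\em $e$-flip} of $x$ is $\sigma_e^{-\eta m_e}x$.

\begin{lemma}
\label{adapted}
\begin{itemize}
\item[(i)] If $e$ is distant, then $T$ commutes with $\sigma_e$ and does not
change the twists of the $e$-crossings. If $e$ is not distant, an $e$-adapted
arc is tame and is the only $e$-adapted arc in its $\langle T\rangle$-orbit.
\item[(ii)] The $e$-runs of a tame $e$-adapted arc are obtained from its
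$e$-syllables by deleting the end letters that lie in $V$.
\item[(iii)] If $r_e(x)\ge 6$, some $T^jx$ is tame and $e$-adapted.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $e$ is distant. Then $T$ and $\sigma_e$ have disjoint supports. The
twist $T$ replaces some $\{a,b\}$-syllables by other words in $a$ and $b$, and
these two letters have the same $e$-type. If an old or new syllable is empty,
its neighbours have different $\{a,b\}$-types. One of them is then outside $e$
and has the same $e$-type as $a$ and $b$. So, the $e$-crossings and their
twists are unchanged.

If $e$ is transverse, an $e$-adapted arc has an empty $\{a,b\}$-crossing. If
$e=\{a,k\}$, its word contains $kak$, where $a$ is an $\{a,b\}$-crossing. In
both cases, the twist of that crossing depends only on $e$. Since $T$ adds $4$
to such twists, (i) follows from Lemma \ref{syllables}.

If $e$ is not adjacent, the $e$-runs of a tame arc are its non-empty
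$e$-syllables, which gives (ii) and (iii). Let $e=\{a,k\}$. For a tame arc, a
subword $kak$ of the normal form comes from $kak$ or from $k\,bab\,k$. These
two are related by $T^{\pm1}$, and they cannot both occur, by Lemma
\ref{syllables}(iii). So, if $r_e(x)\ge 6$, the word of some $T^jx$ contains
$kak$. An arc whose word contains $kak$ is tame, and its $e$-runs are subwords
of its word. This gives (ii) and (iii).
\end{proof}

So, the $e$-sign of an $e$-adapted arc, and the image of its $e$-flip in
$W_0$, do not depend on the choice of an $e$-adapted translate. We can always
compute them on a tame one.

\subsubsection{}
The next lemma plays the role of Behrstock's inequality \cite{Beh}.

\begin{lemma}
\label{disjoint}
Let $e$ and $f$ be distinct edges. If $r_e(x)\ge 6$ and $r_f(x)\ge 6$, then
$e\cap f=\emptyset$.
\end{lemma}

\begin{proof}
We can assume that $x$ is tame and $e$-adapted. Assume $f=\{t,l\}$ with
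$t\in e$. The normal form of $\bar{x}$ contains $tltlt$. We put $a'=b$ and
$b'=a$.

If $l\notin V$, the word of $x$ contains $ltl$, or else $t\in V$ and it
contains $t'tt'$. If $l\in V$, it contains $tztz't$ with
$z,z'\in\{l,l'll'\}$, and $z=z'$ by Lemma \ref{syllables}(iii). In all cases,
the middle $t$ lies in an $e$-syllable of length $1$ or $3$ with equal
neighbours. This is a crossing of length less than $4$, a contradiction.
\end{proof}

\begin{lemma}
\label{flip}
Let $x$ be $e$-adapted, let $x'$ be its $e$-flip and let $m=m_e$.
\begin{itemize}
\item[(i)] If all $e$-crossings of $x$ have length at least $m+2$, then
$|\bar{x}'|<|\bar{x}|$.
\item[(ii)] If they all have length between $8$ and $2m-8$, then
$r_f(x')\le\max(r_f(x),5)$ for every edge $f\neq e$.
\end{itemize}
\end{lemma}

\begin{proof}
We can assume that $x$ is tame. Write its word as
$Q_0z_1Q_1\cdots z_qQ_q$, where the $z_i$ are the $e$-crossings. The flip
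replaces $z_i$ by a word of length $\bigl||z_i|-2m\bigr|$. Only the end
letters of $z_i$ can merge with other letters in the normal form. So,
$$|\bar{x}|\ge\sum_i|\bar{Q}_i|+\sum_i(|z_i|-2)\quad\text{and}\quad
|\bar{x}'|\le\sum_i|\bar{Q}_i|+\sum_i\bigl||z_i|-2m\bigr|.$$
This shows (i).

In (ii), the arc $x'$ is tame and $e$-adapted, and $r_e(x')\ge 6$. If $f$
meets $e$, then $r_f(x')\le 5$ by Lemma \ref{disjoint}. Assume
$f\cap e=\emptyset$. Every old or new $e$-crossing contains a letter of
$e\setminus V$. So, it is disjoint from the parts of the word that give the
$f$-runs, and $r_f(x')=r_f(x)$.
\end{proof}

\subsection{Arcs with the same image}
\subsubsection{}
We use Greendlinger's lemma for free products \cite[Theorem V.9.3]{LySch}.
Let $R$ be a symmetrized set of relators satisfying $C'(\lambda)$, with
$\lambda\le 1/6$. Then, the normal form of any non-trivial element of the
normal closure of $R$ contains a subword of a cyclically reduced $r\in R$, of
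length greater than $(1-3\lambda)|r|$.

\begin{lemma}
\label{greendlinger}
The normal form of a non-trivial element of the kernel of $W_0\to W$ contains,
for some edge $e$, an alternating word in $e$ of length greater than
$1.9\,m_e$.
\end{lemma}

\begin{proof}
Let $R$ be the set of weakly cyclically reduced conjugates of the elements
$(st)^{m_{st}}$, for $\{s,t\}$ an edge. An element of $R$ is determined by its
first three letters. So, pieces have length at most $3$. The relators have
length at least $200$, hence $R$ satisfies $C'(1/60)$.
\end{proof}

\subsubsection{}
Given $x,y\in\CL$, we denote by $P(x,y)$ the longest common prefix of the
normal forms of $\bar{x}$ and $\bar{y}$. We say that an edge $e$ is
{\em settled} for $(x,y)$ if $P(x,y)$ contains an alternating word in $e$ of
length $5$.

\begin{lemma}
\label{junction}
Let $x,y\in\CL$ with $\pi(x)=\pi(y)$ and $\bar{x}\neq\bar{y}$. Assume
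$r_f(x),r_f(y)\le 1.5\,m_f$ for all edges $f$. There is an edge $e$ with the
following properties.
\begin{itemize}
\item[(i)] $r_e(x)+r_e(y)\ge 1.9\,m_e-3$.
\item[(ii)] The $e$-adapted translates of $x$ and $y$ have opposite $e$-signs.
\item[(iii)] The edge $e$ is not settled for $(x,y)$.
\item[(iv)] If one of $x$, $y$ is replaced by the $e$-flip of an $e$-adapted
translate, then the new common prefix extends $P(x,y)$ and $e$ becomes
settled.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=P(x,y)$ and write the two normal forms as $PA$ and $PB$. The normal
form of $\bar{x}^{-1}\bar{y}$ is the reverse of $A$ followed by $B$, where the
first letters of $A$ and $B$ are merged if both lie in $V$. It contains an
alternating word in an edge $e$ as in Lemma \ref{greendlinger}. Put $m=m_e$.

That word consists of part of an $e$-run of $x$, part of an $e$-run of $y$ and
at most three letters of $V$. This gives (i), and it shows that both parts
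have length at least $0.4\,m-3\ge 37$. By Lemma \ref{adapted}, we can assume
that $x$ and $y$ are tame and $e$-adapted.

\smallskip
We claim that their words start with $Qz$ and $Q'z'$, where
\begin{itemize}
\item $z$ and $z'$ are $e$-syllables of length at least $37$, with different
first letters
\item the normal form of $\bar{Q}=\bar{Q}'$ is $P$, possibly followed by a
letter of $V$
\item $Q=Q'$, unless $e$ is distant.
\end{itemize}

Assume $e$ is not adjacent. Then $A$ and $B$ start with the two different
letters of $e$, so $P$ does not end with a letter of $e$. We take for $Q$ and
$Q'$ the prefixes corresponding to $P$. If $e$ is transverse, a subword $ab$
or $ba$ would contain an empty $e$-crossing. So, the words coincide with their
normal forms and $Q=Q'$.

Assume $e=\{a,k\}$. We have $A=\alpha\,kak\cdots$ and $B=\alpha'kak\cdots$,
where $\{\alpha,\alpha'\}$ is $\{1,a\}$ or $\{b,ab\}$. In particular, $P$ does
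not end with a letter of $V$. Note that $bab$ does not occur in the word of an
$e$-adapted arc. Note also that the words of two $e$-adapted arcs cannot start
with $Eb$ and $Eab$, for the same word $E$. Indeed, the $e$-syllables
preceding that $b$ would have the same neighbours and lengths differing by
$1$. So, exactly one of them would be a crossing. But crossings have length at
least $4$, and the other syllables have length at most $2$.

The only possible pairs of distinct $\{a,b\}$-syllables with the same image in
$V$ are $\{b,aba\}$ and $\{ba,ab\}$. By induction, the two words have
therefore the same prefix $E$ corresponding to $P$. For the same reason, the
two $\{a,b\}$-syllables that follow $E$ are $\{1,a\}$, $\{b,ba\}$ or
$\{aba,ab\}$. The claim holds with $Q=Q'$ equal to $E$, $Eb$ or $Eab$
respectively.

\smallskip
When $e$ is distant, $a$ and $b$ have the same $e$-type. So, in all cases,
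$z$ and $z'$ have left neighbours of the same type, and the $e$-crossings that
precede them have the same twists in both words. The first fact gives (ii).
The second one then shows that no $e$-crossing precedes $z$ or $z'$. An
alternating word of length $5$ in $P$ would give an earlier $e$-syllable of
length at least $3$, hence a crossing. This shows (iii).

Finally, the flip of $x$ leaves $Q$ unchanged. It replaces $z$ by an
alternating word with the same first letter as $z'$ and of length
$2m-|z|\ge 0.5\,m-2$. The new arc is still tame, and the case of $y$ is
symmetric. This shows (iv).
\end{proof}

\subsection{The lattice property}
\subsubsection{}
A {\em triple} is an element $(u,v,w)$ of $\CL^3$ with $u,v\le w$. Let $x$ be
one of the three terms and let $e$ be an edge with $r_e(x)\ge 12$. We define
an operation, {\em untwisting at $(x,e)$}.

We first apply a power of $T$ to the triple, so that $x$ becomes $e$-adapted.
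Let $\eta$ be its $e$-sign.
\begin{itemize}
\item If $w$ has an $e$-crossing, we apply $\sigma_e^{-\eta m_e}$ to all three
terms.
\item Otherwise, $\sigma_e$ fixes $w$, and we apply $\sigma_e^{-\eta m_e}$ to
$x$ only.
\end{itemize}
The result is a triple, and each term has stayed in its $H$-orbit.

Consider a term that is changed by this application of
$\sigma_e^{-\eta m_e}$. By Lemma \ref{syllables}(iii), used at most twice, its
$e$-crossings have sign $\eta$ and length at least $r_e(x)-4$. So, it is
$e$-adapted and it gets replaced by its $e$-flip.

\begin{prop}
\label{align}
Let $(u,v,w)$ and $(u',v',w')$ be triples with $\pi(u)=\pi(u')$ and
$\pi(v)=\pi(v')$. One can replace each of the six arcs by an element of its
$H$-orbit, so as to obtain two triples with $\bar{u}=\bar{u}'$ and
$\bar{v}=\bar{v}'$.
\end{prop}

\begin{proof}
If a term $x$ has $r_e(x)\ge m_e+6$, then untwisting at $(x,e)$ decreases the
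sum of the lengths of the normal forms, by Lemma \ref{flip}(i). So, we can
assume that all six arcs satisfy $r_e\le m_e+5$, for all edges $e$. We proceed
in two steps.

\smallskip
As long as $\bar{u}\neq\bar{u}'$, we take the edge $e$ given by Lemma
\ref{junction} for $(u,u')$ and we untwist at $(u',e)$. By parts (iii) and
(iv) of that lemma, each edge is used at most once. So, we reach
$\bar{u}=\bar{u}'$.

\smallskip
Next, as long as $\bar{v}\neq\bar{v}'$, we take the edge $e$ given by Lemma
\ref{junction} for $(v,v')$. We untwist at $(v,e)$ if this does not change
$\bar{u}$, and at $(v',e)$ otherwise. In the second case, $\bar{u}'$ does not
change. Indeed, if it did, $u$ and $u'$ would have $e$-adapted translates
whose signs are those given by $v$ and $v'$. These signs are opposite, by
Lemma \ref{junction}(ii). But $u'\in\langle T\rangle u$ by Lemma \ref{fibers},
which contradicts Lemma \ref{adapted}(i). Again, each edge is used at most
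once, and we reach $\bar{v}=\bar{v}'$.

\smallskip
It remains to check that the bounds needed for Lemma \ref{junction} persist.
Consider one of these operations, for an edge $e$ with label $m$. Assume that
all six arcs satisfy $r_e\le\rho$, where $\rho\le 1.5\,m$. By Lemma
\ref{junction}(i), the arc at which we untwist has $r_e\ge 1.9\,m-3-\rho$. So,
the $e$-crossings of the arcs that get flipped have lengths in
$$[1.9\,m-7-\rho,\ \rho+2]\subset[8,\ 2m-8].$$
After the operation, all six arcs satisfy $r_e\le\rho+0.1\,m+7$. By Lemma
\ref{flip}(ii), the bounds for the other edges are preserved. Since an edge is
used at most twice, we have throughout
$$r_e\le m+5+2(0.1\,m+7)=1.2\,m+19\le 1.5\,m.\qedhere$$
\end{proof}

Applying the proposition to $(x,x,x)$ and $(y,y,y)$ and using Lemma
\ref{fibers}, we obtain

\begin{cor}
\label{orbits}
The fibers of $\pi:\CL\to[1,c]$ are the orbits of $H$.
\end{cor}

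\subsubsection{}
\label{conclusion}
We can now prove the result announced in the introduction.

\begin{thm}
\label{main}
Let $(W,S)$ be a Coxeter system of finite rank with exactly one label equal to
$2$, and with all other labels at least $100$ or infinite. Then, $[1,c]$ is a
lattice for every Coxeter element $c$.
\end{thm}

\begin{proof}
Let $u_0,v_0\in[1,c]$ and let $w_0$ and $w'_0$ be two common upper bounds. By
Lemma \ref{lift}, the relations $u_0\le w_0$ and $v_0\le w_0$ lift to $\CL$.
By Corollary \ref{orbits}, we can translate one of them so that the two lifts
of $w_0$ agree. This gives a triple above $(u_0,v_0,w_0)$. In the same way,
there is a triple above $(u_0,v_0,w'_0)$.

By Proposition \ref{align}, we can assume that these triples satisfy the
hypotheses of Corollary \ref{between}. We obtain $z\in\CL$ with
$$u_0,v_0\le\pi(z)\le w_0,w'_0.$$
Taking for $w_0$ an upper bound with $\ell(w_0)$ minimal, we get
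$w_0=\pi(z)\le w'_0$. So, $u_0$ and $v_0$ have a least upper bound. A bounded
poset of finite length in which all pairs have least upper bounds is a
lattice.
\end{proof}

\begin{rem}
By \cite{Be1,Di1}, the theorem shows that the dual Artin monoid of $(W,c)$ is
quasi-Garside. In particular, it is cancellative and it embeds in the dual
Artin group. That group is isomorphic to the Artin group of $W$, by the recent
preprint \cite{DPS2}. So, the Artin groups satisfying ($*$) are quasi-Garside.
\end{rem}

\begin{rem}
The bound $100$ is used only in \S\ref{seclarge} and we have not tried to
optimize it. We do not know whether the theorem holds with all labels other
than $m_{ab}$ at least $3$.
\end{rem}

\end{document}
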